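\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\Lone}{{\mathcal L}^{(1,\infty)}}
\newcommand{\Lp}{{\mathcal L}^{(p,\infty)}}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\elim}[2]{#1\mbox{-}\!\lim_{#2\to\infty}}
\begin{document}

\title{Spectral cut-offs and Dixmier traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carey, Phillips and Sukochev which
expresses the Dixmier trace $\tau_\omega(AT)$ through the zeta function
$\tau(AT^s)$ in a semifinite von Neumann algebra. Earlier proofs treat $A=1$
first and then use operator inequalities to compare $\tau(AT^s)$ with
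$\tau((A^{1/2}TA^{1/2})^s)$. We show that this second stage can be omitted: one
estimate for a spectral cut-off of $T$ handles every $A$ at once. The same
estimate yields the heat semigroup formula and the $\Lp$ versions of both results.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\cn$ be a von Neumann algebra with a faithful normal semifinite trace
$\tau$, let $T$ be a positive element of the ideal $\Lone$ and let $A\in\cn$.
In noncommutative geometry the Dixmier trace $\tau_\omega(AT)$ serves as the
integral of $A$. It is defined through singular values which are seldom known,
so one would like to read it off from the zeta function $\tau(AT^s)$.
For $A=1$ and $\cn={\mathcal B}({\mathcal H})$, and assuming that the relevant
limit exists, this is Proposition 4 on page 306 of \cite{Co}. The general answer
is given by the main results, Theorems 3.1 and 3.8, of Carey, Phillips and
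Sukochev \cite{CPS}. They show that
\begin{equation}\label{main}
\tau_\omega(AT)=\elim{\tilde\omega}{r}\frac1r\,\tau(AT^{1+\frac1r}),
\end{equation}
where $\omega$ is invariant under dilations, powers and the Ces\`aro mean, and
$\tilde\omega$ is $\omega$ in the variable $r=\log t$. They also show that if
$A=1$ and the right side is a true limit, then it is the value of every Dixmier
trace on $T$.

The proof in \cite{CPS} has two stages. The case $A=1$ is obtained from a
spectral cut-off and a weak$^*$ version of Karamata's theorem. Then, for
$A\geq0$, the function $\tau(AT^s)$ is compared with
$\tau((A^{1/2}TA^{1/2})^s)$. This needs inequalities for operator powers when
$A$ is invertible, and the Birman--Koplienko--Solomyak inequality to pass to
general $A$.

Later work weakened the hypotheses and shortened the argument. Ces\`aro invariance
was removed in \cite{CRSS} for $A=1$ and by Sukochev and Zanin \cite{SZ} in
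general. Power invariance alone is now known to suffice (\cite{SUZ}; see the
account in \cite{GS}). The simplest proof we know of is that of
\cite[Section 4]{SZ}, see also \cite[Section 8.6]{LSZ}. There the
Birman--Koplienko--Solomyak inequality is avoided by first proving that the
generalised residue is a fully symmetric linear functional. That proof still has
two stages, and it still uses the operator inequalities of \cite{CPS},
approximation by invertible $A$, and the weak$^*$-Karamata theorem, together with
a Lidskii type formula. The recent paper \cite{TU} handles $A$ in the same way.

Our purpose is to prove the theorem in one stage. The observation which makes this
possible is Lemma \ref{cut}. If we cut off the spectrum of $T$ at $1/t$
\emph{inside} the product $A^{1/2}TA^{1/2}$, the part discarded has norm $O(1/t)$
and the part retained has support of trace at most $t^\alpha$, for any
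$\alpha>1$. Neither property is affected by the presence of $A$. So the trace of
the retained part computes $\tau_\omega(AT)$, while by the spectral theorem its
Laplace transform is $\tau(AT^s)$. No power of $A^{1/2}TA^{1/2}$ is ever formed,
$A$ is never approximated, and no Tauberian theorem is quoted. We use only the
basic properties of singular values and Dixmier traces listed below and, for the
statement about true limits, the Weierstrass approximation theorem.

The theorems are known, and it is the proof that we offer as new. It borrows the
following ideas. For $A=1$, Lemma \ref{cut} and the device of letting
$\alpha\downarrow1$ are essentially Lemma 2.3 and Proposition 2.4 of \cite{CPS}.
For operators on Hilbert space with singular values $O(1/n)$, sharper cut-off
formulae involving $A$ come from the theory of modulated operators \cite{KLPS}.
Lemma \ref{swap} is an elementary substitute for the weak$^*$-Karamata theorem,
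and we claim no novelty for it. Identifying a rescaled limit by its Laplace
transform, as in Theorem \ref{zeta}(ii), is Feller's approach to Karamata's
theorem \cite[XIII.5]{Fe}.

Section 2 contains the two lemmas, and Section 3 deduces the main result,
Theorem \ref{zeta}. That completes the proof. Sections 4 and 5 show that the heat
semigroup formula and the case $p>1$ follow with little further work.

\subsection{\bf Notation}

We write $\mu_s(X)$, $s>0$, for the generalised singular values of $X\in\cn$, and
$$\sigma_t(X)=\int_0^t\mu_s(X)\,ds.$$
The ideal $\Lone$ consists of those $X\in\cn$ for which there is a constant $C$
with $\sigma_t(X)\leq C\log(1+t)$ for all $t>0$. The function $s\mapsto\mu_s(X)$
is decreasing and has the following properties \cite[Section 2]{FK}.

\noindent(S1) $\mu_s(X+Y)\leq\mu_s(X)+\|Y\|$ and
$\mu_s(BXC)\leq\|B\|\,\|C\|\,\mu_s(X)$. If $0\leq Y\leq X$ then
$\mu_s(Y)\leq\mu_s(X)$.

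\noindent(S2) For $X\geq0$ and $\lambda\geq0$, we have $\mu_s(X)\leq\lambda$ if
and only if $\tau(\chi_{(\lambda,\infty)}(X))\leq s$.

\noindent(S3) For $X\geq0$ we have $\tau(X)=\int_0^\infty\mu_s(X)\,ds$, and
$\mu_s(f(X))=f(\mu_s(X))$ if $f$ is continuous and increasing with $f(0)=0$.

\subsection{\bf Extended limits and singular traces}

An {\bf extended limit} is a state $\omega$ on the bounded Borel functions on
$(0,\infty)$ which annihilates the functions tending to $0$ at infinity. We write
$\omega(f)=\elim{\omega}{t}f(t)$, and $f$ need only be defined and bounded for
large $t$. By the Hahn--Banach theorem, a bounded real function converges to $c$
if and only if every extended limit takes the value $c$ on it.

We call $\omega$ {\bf dilation invariant} if $\omega(f)$ is unchanged on replacing
$f(t)$ by $f(at)$, and {\bf power invariant} if it is unchanged on replacing
$f(t)$ by $f(t^a)$, for every $a>0$. Put $\tilde\omega(f)=\omega(f\circ\log)$.
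If $\omega$ is power invariant then $\tilde\omega$ is a dilation invariant
extended limit. The states of \cite[Theorem 1.5]{CPS} are extended limits with
both invariance properties.

When $\omega$ has either property, the Dixmier trace is defined by
$$\tau_\omega(X)=\elim{\omega}{t}\frac{\sigma_t(X)}{\log(1+t)},
\qquad 0\leq X\in\Lone.$$
Recall that additivity comes from the inequalities
$\sigma_t(X+Y)\leq\sigma_t(X)+\sigma_t(Y)\leq\sigma_{2t}(X+Y)$ for $X,Y\geq0$
(\cite[IV.2.$\beta$]{Co}, \cite[Section 2]{SZ}). In the power invariant case one
bounds $2t$ by $t^\alpha$ and lets $\alpha\downarrow1$. The linear extension of
$\tau_\omega$ to $\Lone$ is unitarily invariant. Since the unitaries span $\cn$,
it satisfies $\tau_\omega(BX)=\tau_\omega(XB)$ for $B\in\cn$. In particular
\begin{equation}\label{sym}
\tau_\omega(AT)=\tau_\omega(A^{1/2}TA^{1/2}),\qquad 0\leq A\in\cn,\ T\in\Lone.
\end{equation}

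\section{\bf Two preliminary lemmas}

Fix $0\leq T\in\Lone$ and $0\leq A\in\cn$, and put $X=A^{1/2}TA^{1/2}$. As $\tau$
is normal, there is a positive Borel measure $m$ on $(0,\infty)$ such that
$$\int g\,dm=\tau(A^{1/2}\,Tg(T)\,A^{1/2})$$
for all bounded Borel $g\geq0$. Everything will be expressed through the
increasing function
$$\beta(u)=m\big((e^{-u},\infty)\big)
=\tau(A^{1/2}\,T\chi_{(e^{-u},\infty)}(T)\,A^{1/2}),\qquad u\in\IR.$$

\begin{lemma}\label{cut}
For each $\alpha>1$ and all sufficiently large $t$,
$$\sigma_t(X)-\|A\|\leq\beta(\log t)\leq\sigma_{t^\alpha}(X).$$
\end{lemma}

\begin{proof}
Let $E=\chi_{(1/t,\infty)}(T)$ and $Y=A^{1/2}TEA^{1/2}$, so that
$\beta(\log t)=\int_0^\infty\mu_s(Y)\,ds$. Since $0\leq X-Y\leq\|A\|/t$, (S1) gives
$$\mu_s(X)-\|A\|/t\leq\mu_s(Y)\leq\mu_s(X).$$
Integrating the left inequality over $(0,t)$ proves the lower bound. For large $t$,
$$\mu_{t^\alpha}(T)\leq t^{-\alpha}\sigma_{t^\alpha}(T)
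\leq Ct^{-\alpha}\log(1+t^\alpha)\leq 1/t,$$
so $\tau(E)\leq t^\alpha$ by (S2). Hence $\mu_s(E)$, and with it $\mu_s(Y)$,
vanishes for $s\geq t^\alpha$. Integrating the right inequality over
$(0,t^\alpha)$ proves the upper bound.
\end{proof}

\begin{cor}\label{beta}
(i) There is a constant $K$ with $\beta(u)\leq K(1+u)$ for all $u\geq0$.\\
(ii) $\beta(u)/u$ and $\sigma_t(X)/\log(1+t)$ have the same upper limit and the
same lower limit at infinity.\\
(iii) If $\omega$ is power invariant then
$\elim{\tilde\omega}{u}\beta(u)/u=\tau_\omega(AT)$.
\end{cor}

\begin{proof}
The function $f(t)=\sigma_t(X)/\log(1+t)$ is bounded, and by the lemma
$$f(t)-o(1)\leq\frac{\beta(\log t)}{\log t}\leq\alpha f(t^\alpha)+o(1).$$
As $\beta$ is increasing, (i) follows. For the other two parts apply $\limsup$,
$\liminf$ or $\omega$, none of which distinguishes $f(t^\alpha)$ from $f(t)$. Then
let $\alpha\downarrow1$ and use \eqref{sym}.
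\end{proof}

Extended limits do not commute with integrals in general. For the functions we
need they do, because of monotonicity.

\begin{lemma}\label{swap}
Let $\gamma$ be any extended limit. For $x\geq0$ and $r\geq1$ put
$b_r(x)=\beta(rx)/r$ and $b(x)=\elim{\gamma}{r}b_r(x)$. Then for every $k>0$
$$\elim{\gamma}{r}\int_0^\infty ke^{-kx}b_r(x)\,dx
=\int_0^\infty ke^{-kx}b(x)\,dx.$$
\end{lemma}

\begin{proof}
The functions $b_r$ and $b$ are increasing and lie between $0$ and $K(1+x)$.
Fix $\delta>0$. For an increasing $f\geq0$, comparison with the values of $f$ at
the endpoints of each interval $[n\delta/k,(n+1)\delta/k]$ gives
$$S(f)\leq\int_0^\infty ke^{-kx}f(x)\,dx\leq e^\delta S(f),\qquad
S(f):=(1-e^{-\delta})\sum_{n\geq0}e^{-n\delta}f(n\delta/k).$$
The series $S(b_r)$ converges uniformly in $r$, so $\elim{\gamma}{r}S(b_r)=S(b)$.
Thus both sides of the asserted equality lie in $[S(b),e^\delta S(b)]$.
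Let $\delta\downarrow0$.
\end{proof}

\section{\bf The zeta function formula}

\begin{thm}\label{zeta}
Let $0\leq T\in\Lone$ and $A\in\cn$. Then $T^s$ is trace class for $s>1$, and
$Z(r)=\frac1r\tau(AT^{1+\frac1r})$ is bounded for $r\geq1$.

\noindent(i) For every power invariant extended limit $\omega$,
$$\tau_\omega(AT)=\elim{\tilde\omega}{r}\frac1r\,\tau(AT^{1+\frac1r}).$$
In particular, if $\lim_{s\to1^+}(s-1)\tau(AT^s)$ exists, its value is
$\tau_\omega(AT)$.

\noindent(ii) Suppose $A\geq0$ and let $c\in\IR$. Then
$$\lim_{r\to\infty}\frac1r\,\tau(AT^{1+\frac1r})=c
\quad\Longleftrightarrow\quad
\lim_{t\to\infty}\frac{\sigma_t(A^{1/2}TA^{1/2})}{\log(1+t)}=c.$$
When these hold, $\tau_\omega(AT)=c$ for every dilation invariant extended limit
$\omega$.
\end{thm}

\begin{proof}
By linearity we may assume $A\geq0$. Replacing $T$ by $aT$, $a>0$, multiplies
$Z(r)$ by $a^{1+1/r}$, which tends to $a$, so we may also assume $\|T\|\leq1$.
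Then $m$ is carried by $(0,1]$, and for $y$ in this interval and $k>0$
$$y^{k/r}=\int_0^\infty ke^{-kx}\chi_{(e^{-rx},\infty)}(y)\,dx.$$
Integrating with respect to $m$ and using Tonelli's theorem, we obtain
$$\frac1r\,\tau(A^{1/2}T^{1+\frac kr}A^{1/2})
=\int_0^\infty ke^{-kx}\,\frac{\beta(rx)}{r}\,dx.$$
By Corollary \ref{beta}(i) the right side is bounded for $r\geq1$. The case $A=1$
shows that $T^s$ is trace class for $s>1$. The left side is therefore
$\frac1r\tau(AT^{1+k/r})$, and $Z$ is bounded. Lemma \ref{swap} now gives, for
every extended limit $\gamma$,
\begin{equation}\label{key}
\elim{\gamma}{r}\frac1r\,\tau(AT^{1+\frac kr})=\int_0^\infty ke^{-kx}b(x)\,dx,
\qquad b(x)=\elim{\gamma}{r}\frac{\beta(rx)}{r}.
\end{equation}
Both parts of the theorem are read off from this identity.

(i) Take $\gamma=\tilde\omega$ and $k=1$. Since $\tilde\omega$ is dilation
invariant, Corollary \ref{beta}(iii) gives $b(x)=x\,\tau_\omega(AT)$ for $x>0$.
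As $\int_0^\infty xe^{-x}dx=1$, we are done.

(ii) By Corollary \ref{beta}(ii) we must show that $Z(r)\to c$ if and only if
$\beta(u)/u\to c$. If $\beta(u)/u\to c$, then $b(x)=cx$ whatever $\gamma$ is. So
$\gamma(Z)=c$ for all $\gamma$, that is, $Z(r)\to c$.

Conversely, suppose $Z(r)\to c$ and let $\gamma$ be arbitrary. The left side of
\eqref{key} is $\lim_r Z(r/k)/k=c/k$, whence
$$\int_0^\infty e^{-kx}\,(b(x)-cx)\,dx=0,\qquad k=1,2,\dots.$$
In the variable $y=e^{-x}$ this says that the integrable function
$b(-\log y)+c\log y$ on $(0,1)$ is orthogonal to all polynomials. By the
Weierstrass theorem it vanishes almost everywhere. Thus $b(x)=cx$ for almost all
$x$, and so for all $x>0$ because $b$ is increasing. In particular
$\elim{\gamma}{r}\beta(r)/r=b(1)=c$ for every $\gamma$, so $\beta(r)/r\to c$.

The last assertion follows from \eqref{sym} and the definition of $\tau_\omega$.
\end{proof}

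\begin{rem}
Part (i) contains both parts of \cite[Theorem 3.8]{CPS} and the first assertion of
\cite[Theorem 3.1]{CPS}, with no need for $\omega$ to be dilation or Ces\`aro
invariant. Part (ii) with $A=1$ contains the second assertion of
\cite[Theorem 3.1]{CPS}. Applying part (ii) to the pairs $(A,T)$ and
$(1,A^{1/2}TA^{1/2})$ gives \cite[Corollary 3.7]{CPS}.
\end{rem}

\section{\bf The heat semigroup}

The function $\beta$ also controls the heat trace, without a detour through the
zeta function. For $q>0$ we take $e^{-(\lambda T)^{-q}}$ to be zero on $\ker T$.
This operator is dominated by a multiple of $T^2$, so it is trace class when
$0\leq T\in\Lone$. Write
$$h(\lambda)=\frac1\lambda\,\tau(Ae^{-(\lambda T)^{-q}}),\qquad
(Mh)(t)=\frac1{\log t}\int_1^th(\lambda)\,\frac{d\lambda}{\lambda}.$$

\begin{thm}\label{heat}
Let $0\leq T\in\Lone$, $A\in\cn$ and $q>0$. Then $Mh$ is bounded near infinity,
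and for every power invariant extended limit $\omega$
$$\omega(Mh)=\Gamma(1+\tfrac1q)\,\tau_\omega(AT).$$
\end{thm}

\begin{proof}
We may assume $A\geq0$. For $y>0$ the substitution $v=1/(\lambda y)$ gives
$$\int_0^t\frac{e^{-(\lambda y)^{-q}}}{y}\,\frac{d\lambda}{\lambda^2}
=\int_0^\infty e^{-v^q}\chi_{(1/(tv),\infty)}(y)\,dv.$$
Put $t=e^r$, $r\geq0$, and integrate with respect to $m$ to get
$$I(r):=\int_0^{e^r}h(\lambda)\,\frac{d\lambda}{\lambda}
=\int_0^\infty e^{-v^q}\beta(r+\log v)\,dv.$$
Fix $0<\epsilon<1$. Since $\beta(r+\log v)\leq K(1+r)(1+|\log v|)$, the integral
is finite and the region $|\log v|>\epsilon r$ contributes $o(r)$ to it. Elsewhere
$\beta(r+\log v)$ lies between $\beta((1-\epsilon)r)$ and $\beta((1+\epsilon)r)$.
Now $\int_0^\infty e^{-v^q}dv=\Gamma(1+\frac1q)$ and $(Mh)(e^r)=(I(r)-I(0))/r$, so
$$\frac{\beta((1-\epsilon)r)}{r}-o(1)\leq\frac{(Mh)(e^r)}{\Gamma(1+\frac1q)}
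\leq\frac{\beta((1+\epsilon)r)}{r}+o(1).$$
By Corollary \ref{beta}, the outer terms are bounded and $\tilde\omega$ takes the
values $(1\mp\epsilon)\tau_\omega(AT)$ on them. Let $\epsilon\downarrow0$.
\end{proof}

\begin{rems}
(1) If $h$ is bounded and $\omega\circ M=\omega$, the left side is $\omega(h)$,
and $q=2$ gives \cite[Theorem 4.1]{CPS}. For general $T\in\Lone$ the function $h$
can be unbounded (see \cite[p.~274]{CRSS} and \cite[Section 1]{CS}). The formula
must then be read with $M$ inserted, as it is in \cite{SZ} and \cite{GS}.

(2) If $\mu_s(T)\leq C/s$ then $h$ is bounded, since by (S3)
$$|h(\lambda)|\leq\frac{\|A\|}{\lambda}\int_0^\infty e^{-(s/(C\lambda))^q}ds
=C\,\|A\|\,\Gamma(1+\tfrac1q).$$
\end{rems}

\section{\bf The ideals $\Lp$}

For $p>1$ the ideal $\Lp$ consists of those $T\in\cn$ with $\mu_s(T)=O(s^{-1/p})$.
If such a $T$ is positive then $\mu_s(T^p)\leq C/(1+s)$ for some $C$, so
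$T^p\in\Lone$. Since our argument never moves $A$ inside a power, we can simply
apply the previous results to $T^p$. This recovers Lemma 5.1 and Theorems 5.3
and 5.6 of \cite{CPS} for $p>1$.

\begin{cor}
Let $p>1$, $0\leq T\in\Lp$ and $A\in\cn$, and let $\omega$ be a power invariant
extended limit. Then
$$\elim{\tilde\omega}{r}\frac1r\,\tau(AT^{p+\frac1r})=p\,\tau_\omega(AT^p).$$
If also $\omega\circ M=\omega$, then
$$\elim{\omega}{\lambda}\frac1\lambda\,\tau(Ae^{-\lambda^{-2/p}T^{-2}})
=\Gamma(1+\tfrac p2)\,\tau_\omega(AT^p).$$
\end{cor}

\begin{proof}
We have
$\frac1r\tau(AT^{p+\frac1r})=p\cdot\frac1{pr}\tau(A(T^p)^{1+\frac1{pr}})$, so the
first formula follows from Theorem \ref{zeta}(i) and the dilation invariance of
$\tilde\omega$. The second is Theorem \ref{heat} for $T^p$ with $q=2/p$, combined
with the two remarks after it.
\end{proof}

\end{document}
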